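\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma]{natbib}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\vto}{\stackrel{v}{\to}}
\newcommand{\ain}{\alpha_{\mathrm{in}}}
\newcommand{\aout}{\alpha_{\mathrm{out}}}
\newcommand{\din}{\delta_{\mathrm{in}}}
\newcommand{\dout}{\delta_{\mathrm{out}}}

\begin{document}

\title[Birth times and regular variation of degrees]{Birth times and
the joint regular variation of in-degree and out-degree under
preferential attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{preferential attachment, multivariate regular variation,
birth processes, method of moments.}

\begin{abstract}
We give a short proof of the theorem of \citet{SRTDWW} that the limiting
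distribution of in-degree and out-degree in the directed preferential
attachment model is nonstandard regularly varying, with an explicit tail
measure. The probability that either degree exceeds its threshold is
written exactly in terms of the expected maximum of two independent random
variables, whose moments are given by a telescoping product. The tail
measure is then read off by the method of moments. The proof needs no
truncation argument and no Tauberian or Breiman-type theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the preferential attachment model of \citet{KR} and \citet{BBCR}, a
directed graph grows by one edge at a time. There are five nonnegative
parameters $\alpha,\beta,\gamma,\din,\dout$, where
$\alpha+\beta+\gamma=1$ and none of $\alpha,\beta,\gamma$ equals $1$.
Write $G(n)$ for the graph at the stage when it has $n$ edges, and $N(n)$
for its number of nodes. Growth starts from a fixed nonempty finite graph,
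which must contain an edge if $\din\dout=0$. Given $G(n)$, draw two of its
nodes $v$ and $w$ independently, with respective probabilities
\[
\frac{D_{\rm out}(v)+\dout}{n+\dout N(n)}
\quad\text{and}\quad
\frac{D_{\rm in}(w)+\din}{n+\din N(n)},
\]
where $D_{\rm in}$ and $D_{\rm out}$ are the degrees in $G(n)$. To form
$G(n+1)$, add
\begin{itemize}
\item a new node and an edge from it to $w$, with probability $\alpha$;
\item an edge from $v$ to $w$, with probability $\beta$;
\item a new node and an edge from $v$ to it, with probability $\gamma$.
\end{itemize}

Put
\begin{equation}\label{e:c}
c_1=\frac{\alpha+\beta}{1+\din(\alpha+\gamma)},\qquad
c_2=\frac{\beta+\gamma}{1+\dout(\alpha+\gamma)},\qquad
a=\frac{c_2}{c_1}.
\end{equation}
By Theorem 3.2 of \citet{BBCR} and its proof, the proportion of nodes with
in-degree $i$ and out-degree $j$ has an almost sure limit $p_{ij}$, and
for $i,j\ge0$,
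\begin{align}
\bigl[1+c_1(i+\din)&+c_2(j+\dout)\bigr]p_{ij}\label{e:recursion}\\
={}&c_1(i-1+\din)p_{i-1,j}+c_2(j-1+\dout)p_{i,j-1}\notag\\
&+\frac{\gamma}{\alpha+\gamma}\one(i=1,j=0)
+\frac{\alpha}{\alpha+\gamma}\one(i=0,j=1),\notag
\end{align}
where terms with a negative subscript vanish. Induction on $i+j$ shows
that this recursion has exactly one solution. It is the only fact about
the graph that we use. Let $(I,O)$ be a random vector with mass function
$(p_{ij})$. Theorem 3.1 of the same paper shows that, apart from degenerate
cases, the two marginal mass functions decay like powers, with exponents
\[
\ain=1+1/c_1,\qquad \aout=1+1/c_2 .
\]

The joint tail was found by \citet{SRTDWW}, who proved that $(I,O)$ is
nonstandard regularly varying and computed the density of the tail measure.
They solve a partial differential equation for the generating function,
recognize a mixture of negative binomial laws, prove vague convergence on a
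larger product space, and return to the plane by a mapping and a truncation
argument. Two further proofs start from their solution of the equation.
\citet{RS} apply a multivariate Tauberian theorem to a derivative of the
generating function, and \citet{WR18} go through the regular variation of
the mass function.

\citet{Britton} described $(p_{ij})$ by two independent birth processes
observed at a common exponential time $T$; for $\beta=0$ see also
\citet{WR20}. The shortest route to the theorem that we know of from the
literature combines this description with the almost sure gamma limit of a
birth process \citep{Tavare}, a moment bound uniform in time, and the
generalized Breiman theorem that \citet[Theorem 3]{WR22} proved for a model
with reciprocity. On that route one conditions on $T$ and studies the
processes at large times. The small values of $T$ must then be shown not to
matter, which is the purpose of the truncation or of the Breiman theorem.

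We keep the birth processes, but condition on their birth times and
integrate out $T$. If $S$ and $\tilde S$ are the times at which the two
processes pass given levels, then the probability that at least one level
has been passed by time $T$ is
\[
E\max\bigl(e^{-S},e^{-\tilde S}\bigr).
\]
This is exact, so no range of $T$ has to be discarded. One telescoping
product then supplies both the gamma limit and the uniform integrability
needed to take the limit of the expectation. For a single degree, the
identity $P(S\le T)=Ee^{-S}$ and the resulting product are familiar; see
\citet{RTV}. The law of $S$ is classical as well, and is used for
preferential attachment by \citet{EM}. Our contribution is the observation
that the same device yields the whole bivariate tail measure.

Section \ref{sec:mrv} recalls the definition of regular variation and a
standard way to check it. Section \ref{sec:df} derives the formula for the
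joint distribution function from \eqref{e:recursion}. The theorem of
\citet{SRTDWW} is stated and proved in Section \ref{sec:rv}.

\section{Multivariate regular variation}\label{sec:mrv}

Let $\bbE=[0,\infty]^2\setminus\{\mathbf 0\}$, and write $\vto$ for vague
convergence of Radon measures on $\bbE$. A nonnegative random vector
$(X,Y)$ is regularly varying with scaling functions $h^{c_1},h^{c_2}$ and
tail measure $\nu\ne0$ if
\[
hP\bigl[(X/h^{c_1},Y/h^{c_2})\in\cdot\,\bigr]\vto\nu,\qquad h\to\infty .
\]
When $c_1\neq c_2$ the regular variation is called nonstandard. It is well
known \citep[Chapter 6]{Resnick} that one need only test the sets
\[
A_{x,y}=\bbE\setminus\bigl([0,x]\times[0,y]\bigr),\qquad 0<x,y<\infty .
\]

\begin{lemma}\label{l:boxes}
Let $\nu_h$ and $\nu$ be Radon measures on $\bbE$ carried by
$[0,\infty)^2$. If $\nu_h(A_{x,y})\to\nu(A_{x,y})$ as $h\to\infty$ for all
$x,y>0$, then $\nu_h\vto\nu$.
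\end{lemma}

\begin{proof}
Fix $\epsilon>0$. The restriction of $\nu_h$ to $A_{\epsilon,\epsilon}$ is
a finite measure on $[0,\infty)^2$. Its total mass is
$\nu_h(A_{\epsilon,\epsilon})$, and its distribution function at $x,y>0$ is
$\nu_h(A_{x\wedge\epsilon,\,y\wedge\epsilon})-\nu_h(A_{x,y})$. Both
converge to the corresponding quantities for $\nu$, so the restrictions
converge weakly. Every continuous function with compact support in $\bbE$
is bounded and vanishes outside some $A_{\epsilon,\epsilon}$.
\end{proof}

\section{The joint distribution function of in-degree and out-degree}
\label{sec:df}

For $c>0$ and $d\ge0$, let $\tau_0,\tau_1,\ldots$ be independent
exponential random variables, $\tau_k$ having rate $c(k+d)$; rate $0$ means
that $\tau_k=\infty$. The birth process with parameters $(c,d)$ has birth
times and counting function
\[
S_i=\tau_0+\cdots+\tau_i,\qquad \xi(t)=\#\{i\ge0:\ S_i\le t\}.
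\]
Thus $\xi(t)>i$ exactly when $S_i\le t$. The process does not explode,
because the reciprocals of the rates have an infinite sum, and the
probabilities $q_i(t)=P(\xi(t)=i)$ are the unique solution of the forward
equations
\begin{equation}\label{e:forward}
q_i'=c(i-1+d)q_{i-1}-c(i+d)q_i,\qquad q_i(0)=\one(i=0),\qquad i\ge0,
\end{equation}
with $q_{-1}=0$ \citep[Sections XVII.3--4]{Feller}.

Let $\xi$ and $\tilde\xi$ be birth processes with parameters $(c_1,d_1)$
and $(c_2,d_2)$, let $T$ be a standard exponential random variable, and
take the three to be independent. A tilde marks the quantities belonging to
$\tilde\xi$. Set
\[
(X,Y)=\bigl(\xi(T),\tilde\xi(T)\bigr).
\]
We need two instances of this vector:
\begin{equation}\label{e:cases}
\begin{aligned}
(X_1,Y_1)&\quad\text{has}\quad (d_1,d_2)=(\din+1,\ \dout),\\
(X_2,Y_2)&\quad\text{has}\quad (d_1,d_2)=(\din,\ \dout+1).
\end{aligned}
\end{equation}
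The following lemma is the description of $(p_{ij})$ given by
\citet{Britton}. We check it directly from the recursion.

\begin{lemma}\label{l:mixture}
The law of $(I,O)$ is the mixture of the laws of $(1+X_1,Y_1)$ and
$(X_2,1+Y_2)$ with weights $\gamma/(\alpha+\gamma)$ and
$\alpha/(\alpha+\gamma)$.
\end{lemma}

\begin{proof}
Let $\pi_{ij}=P(X=i,Y=j)$. Integration by parts gives
\[
\pi_{ij}=\int_0^\infty e^{-t}q_i(t)\tilde q_j(t)\,dt
=\one(i=j=0)+\int_0^\infty e^{-t}(q_i\tilde q_j)'(t)\,dt ,
\]
so that, by \eqref{e:forward},
\begin{multline*}
\bigl[1+c_1(i+d_1)+c_2(j+d_2)\bigr]\pi_{ij}\\
=c_1(i-1+d_1)\pi_{i-1,j}+c_2(j-1+d_2)\pi_{i,j-1}+\one(i=j=0).
\end{multline*}
In the first case of \eqref{e:cases}, replace $i$ by $i-1$. This shows that
the mass function of $(1+X_1,Y_1)$ solves \eqref{e:recursion} with the last
line replaced by $\one(i=1,j=0)$. In the same way, the mass function of
$(X_2,1+Y_2)$ solves it with the last line replaced by $\one(i=0,j=1)$. The
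mixture therefore solves \eqref{e:recursion}, whose solution is unique.
\end{proof}

The proof of regular variation rests on the next two identities.

\begin{theorem}\label{t:exact}
For integers $i,j\ge0$,
\begin{equation}\label{e:max}
P(X>i\ \text{or}\ Y>j)=E\max\bigl(e^{-S_i},e^{-\tilde S_j}\bigr).
\end{equation}
The birth times of a process with parameters $(c,d)$ satisfy
\begin{equation}\label{e:moments}
E\bigl(e^{-cS_i}\bigr)^m=\prod_{k=0}^{m-1}\frac{d+k}{i+1+d+k},
\qquad m=1,2,\ldots.
\end{equation}
\end{theorem}

\begin{proof}
The event in \eqref{e:max} is $\{T\ge\min(S_i,\tilde S_j)\}$. Given the
birth times, it has probability $e^{-\min(S_i,\tilde S_j)}$. This proves
\eqref{e:max}. By independence, the left side of \eqref{e:moments} equals
\[
\prod_{k=0}^{i}Ee^{-mc\tau_k}=\prod_{k=0}^{i}\frac{k+d}{k+d+m},
\]
and this product telescopes to the right side. If $d=0$, both sides vanish.
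\end{proof}

\begin{remark}\label{r:gf}
The vectors in \eqref{e:cases} have the same laws as the vectors so named
in \citet{SRTDWW}, which are defined there by their generating functions.
Indeed, substitution shows that \eqref{e:forward} is solved by
\[
q_i(t)=\frac{d(d+1)\cdots(d+i-1)}{i!}\,e^{-cdt}(1-e^{-ct})^i ,
\]
whence $Ex^{\xi(t)}=(x+(1-x)e^{ct})^{-d}$ by the binomial series.
Conditioning on $z=e^{c_1T}$ gives, for $0\le x,y\le1$,
\[
Ex^Xy^Y=c_1^{-1}\int_1^\infty z^{-(1+1/c_1)}
\bigl(x+(1-x)z\bigr)^{-d_1}\bigl(y+(1-y)z^a\bigr)^{-d_2}\,dz .
\]
In the two cases of \eqref{e:cases} these are their functions $\varphi_1$
and $\varphi_2$. We need this formula only to match the statements.
\end{remark}

\section{Joint regular variation of in-degree and out-degree}
\label{sec:rv}

Let $W$ and $\tilde W$ be independent gamma random variables with unit
scale and shapes $d_1$ and $d_2$; shape $0$ means the constant $0$. Define
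a measure on $\bbE$ by
\begin{equation}\label{e:V}
V(\cdot)=c_1^{-1}\int_0^\infty
P\bigl[(zW,z^a\tilde W)\in\cdot\,\bigr]\,z^{-(1+1/c_1)}\,dz ,
\end{equation}
and call it $V_1$ or $V_2$ in the two cases of \eqref{e:cases}. In the
statement below, recall that $c_1=1/(\ain-1)$ and $c_2=1/(\aout-1)$.

\begin{theorem}[\citealp{SRTDWW}]\label{t:main}
The measures $V_1$ and $V_2$ are nonzero and Radon on $\bbE$, and as
$h\to\infty$,
\begin{align}
hP\bigl[(X_r/h^{c_1},Y_r/h^{c_2})\in\cdot\,\bigr]&\vto V_r,
\qquad r=1,2,\label{e:rv.parts}\\
hP\bigl[(I/h^{c_1},O/h^{c_2})\in\cdot\,\bigr]&\vto
\frac{\gamma}{\alpha+\gamma}V_1+\frac{\alpha}{\alpha+\gamma}V_2 .
\label{e:rv.IO}
\end{align}
If $\dout>0$, then $V_1$ is carried by $(0,\infty)^2$ and has Lebesgue
density
\[
f_1(x,y)=\frac{x^{\din}y^{\dout-1}}{c_1\Gamma(\din+1)\Gamma(\dout)}
\int_0^\infty z^{-(2+1/c_1+\din+a\dout)}e^{-(x/z+y/z^a)}\,dz .
\]
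If $\din>0$, then $V_2$ is carried by $(0,\infty)^2$ and has Lebesgue
density
\[
f_2(x,y)=\frac{x^{\din-1}y^{\dout}}{c_1\Gamma(\din)\Gamma(\dout+1)}
\int_0^\infty z^{-(1+a+1/c_1+\din+a\dout)}e^{-(x/z+y/z^a)}\,dz .
\]
\end{theorem}

We use two textbook facts. If every moment of $U_n$ converges to the
corresponding moment of $U$, and $U$ has a finite moment generating
function near $0$, then $U_n\Rightarrow U$
\citep[Theorems 30.1 and 30.2]{Billingsley}. If $U_n\Rightarrow U$ and
$\sup_nEU_n^2<\infty$, then $EU_n\to EU$
\citep[Corollary to Theorem 25.12]{Billingsley}.

\begin{proof}[Proof of Theorem \ref{t:main}]
Take either case of \eqref{e:cases}, and fix $x,y>0$. The point
$(zW,z^a\tilde W)$ lies in $A_{x,y}$ exactly when
$z>\min\bigl(x/W,(y/\tilde W)^{1/a}\bigr)$. Integrating over $z$ in
\eqref{e:V} and using $ac_1=c_2$, we get
\begin{equation}\label{e:Vbox}
V(A_{x,y})=E\max\bigl((W/x)^{1/c_1},(\tilde W/y)^{1/c_2}\bigr).
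\end{equation}
This is finite, and it is positive because $d_1+d_2>0$. So $V$ is a nonzero
Radon measure.

Let $i$ and $j$ be integers depending on $h$, with $i\sim xh^{c_1}$ and
$j\sim yh^{c_2}$ as $h\to\infty$, and put
\[
U_h=h^{c_1}e^{-c_1S_i},\qquad \tilde U_h=h^{c_2}e^{-c_2\tilde S_j}.
\]
By \eqref{e:moments}, for every $m\ge1$,
\[
EU_h^m=\prod_{k=0}^{m-1}\frac{h^{c_1}(d_1+k)}{i+1+d_1+k}
\ \to\ \prod_{k=0}^{m-1}\frac{d_1+k}{x}=E(W/x)^m .
\]
Hence $U_h\Rightarrow W/x$, and likewise
$\tilde U_h\Rightarrow\tilde W/y$. The two variables are independent, so
they converge jointly. All their moments stay bounded as $h\to\infty$, and
therefore so does the second moment of
$\max(U_h^{1/c_1},\tilde U_h^{1/c_2})$. Now \eqref{e:max} and
\eqref{e:Vbox} give
\begin{equation}\label{e:limit}
hP(X>i\ \text{or}\ Y>j)
=E\max\bigl(U_h^{1/c_1},\tilde U_h^{1/c_2}\bigr)\ \to\ V(A_{x,y}).
\end{equation}

For $u,v\in\{0,1\}$, apply \eqref{e:limit} with
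$i=\lfloor xh^{c_1}\rfloor-u$ and $j=\lfloor yh^{c_2}\rfloor-v$.
Lemma \ref{l:boxes} yields
\[
hP\bigl[\bigl((X+u)/h^{c_1},(Y+v)/h^{c_2}\bigr)\in\cdot\,\bigr]\vto V .
\]
The choice $u=v=0$ is \eqref{e:rv.parts}. The choices $(u,v)=(1,0)$ and
$(0,1)$, together with Lemma \ref{l:mixture}, give \eqref{e:rv.IO}.

Finally, if $d_1,d_2>0$, then $(zW,z^a\tilde W)$ takes its values in
$(0,\infty)^2$ and has density
\[
\frac{x^{d_1-1}y^{d_2-1}}{\Gamma(d_1)\Gamma(d_2)}\,
z^{-(d_1+ad_2)}e^{-(x/z+y/z^a)} .
\]
Inserting this in \eqref{e:V}, with the values in \eqref{e:cases}, produces
$f_1$ and $f_2$.
\end{proof}

\begin{remark}
The positivity conditions on $\din$ and $\dout$ are implicit in the density
formulas of \citet{SRTDWW} and explicit in \citet{RS}. They concern only
the densities. If $\dout=0$, then $Y_1=0$ and $V_1$ is carried by the
horizontal axis; if $\din=0$, then $X_2=0$ and $V_2$ is carried by the
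vertical axis. The limits \eqref{e:rv.parts} and \eqref{e:rv.IO} were
proved above in these cases too.
\end{remark}

\begin{remark}
Up to the powers, \eqref{e:Vbox} is the spectral representation of an
exponent measure in the sense of \citet{deHaan}. Identity \eqref{e:max}
says that the law of $(X,Y)$ has a representation of the same shape before
any limit is taken.
\end{remark}

\end{document}
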